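\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\Qb{\overline{\mathbb Q}}
\def\Kb{\overline K}
\def\pp{\mathfrak p}
\def\hh{\hat h}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{A uniform version of Siegel's theorem in pencils of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amoroso, Masser and Zannier, in connection with a conjecture of Thomas, studied pencils of norm form equations with a full system of functional units. We prove the corresponding results for pencils of curves of any positive genus. In particular, integral points are bounded by a fixed power of the integer parameter, as the Hall--Lang conjecture predicts in genus one, on all fibres where the Mordell--Weil rank does not jump.
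\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

By a {\it pencil of curves} we mean a smooth, projective, geometrically connected curve $C$ over $K=\QQ(T)$. At every integer $t$ with $|t|$ large, it specializes to a curve $C_t$ over $\QQ$. Fix a non-constant function $x\in K(C)$, and call $P\in C_t(\QQ)$ {\it integral} if $x(P)\in\ZZ$. In 1929, Siegel \cite{Siegel} proved that each $C_t$ has only finitely many integral points if the genus is positive. His argument does not tell how their size depends on $t$. The expected answer is the following.

\begin{conjecture}
If $C$ has positive genus, then there is a constant $c$ such that $|x(P)|\le |t|^c$ for all large $|t|$ and all integral points $P$ of $C_t$.
\end{conjecture}

\noindent For Weierstrass equations this is the one-parameter case of the Hall--Lang conjecture \cite{Lang-conj}. Already for $y^2=x^3+T$ it is a weak form of Hall's conjecture.

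Much more is known for Thue equations. In 1993, Thomas \cite{Thomas} conjectured that, in a large class of pencils of such equations, all solutions for large $t$ come from polynomial solutions. In 2021, Amoroso, Masser and Zannier \cite{AMZ2} proved a statement of this kind for norm form equations, at those $t$ for which all units come from functional units. In 2026, they obtained bounds polynomial in $t$, the main assumption being only that the functional units have full rank \cite{AMZ3}. Both papers rest on their bounded height theorem for tori \cite{AMZ1}.

For curves of positive genus, the Mordell--Weil group takes the place of the units. Particular elliptic pencils were solved under a hypothesis on the rank, for example by Dujella \cite{Dujella} in 2000 and by Duquesne \cite{Duquesne} in 2001. In 2009, Ingram \cite{Ingram1} showed that a non-torsion point of a minimal elliptic curve has at most one integral multiple beyond a bound depending on the Tamagawa numbers. To our knowledge, no result like those of \cite{AMZ2,AMZ3} has been published for general pencils, even in genus one.

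In this paper we prove such results for all pencils of positive genus. Let $J$ be the Jacobian of $C$, let $D$ be the polar divisor of $x$, and put $d=\deg D$. For an abelian variety $A$ over $K$, write $A(K)_t$ for the image of $A(K)$ in $A_t(\QQ)$. We call $P\in C_t(\QQ)$ {\it admissible} if it is not a pole of $x$ and some positive multiple of the class $[dP-D_t]$ lies in $J(K)_t$. Let $h$ denote the absolute logarithmic height.

\begin{thm}
Let $C$ be a pencil of curves of positive genus and let $\varepsilon>0$. There is a constant $c=c(C,x,\varepsilon)$ such that
\begin{equation}\label{eq:main}
\log|x(P)|\le \varepsilon\, h(x(P))+c\log|t|
\end{equation}
for every integer $t$ with $|t|\ge c$ and every admissible $P\in C_t(\QQ)$.
\end{thm}

This gives the Conjecture on all fibres without a rank jump.

\begin{corollary}\label{cor:1}
There is a constant $c=c(C,x)$ such that, if $|t|\ge c$ and $\rank J_t(\QQ)=\rank J(K)$, then every integral point $P$ of $C_t$ satisfies $|x(P)|\le|t|^c$.
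\end{corollary}

We also obtain the analogue of Thomas' conjecture in positive genus. We say that $J$ has {\it no constant part} if its $\Qb(T)/\Qb$-trace is zero.

\begin{corollary}\label{cor:2}
Assume that $J$ has no constant part, and let $O\in C(K)$. There is a finite set $\Sigma$ of points $S\in C(K)$, all with $x(S)\in\QQ[T]$, having the following property. If $|t|$ is large and $P$ is an integral point of $C_t$ with $[P-O(t)]\in J(K)_t$, then $P=S(t)$ for some $S\in\Sigma$.
\end{corollary}

The last consequence concerns uniform bounds for primitive divisors, which were studied by Ingram and Silverman \cite{IS}.

\begin{corollary}\label{cor:3}
Let $E:y^2=x^3+a(T)x+b(T)$, with $a,b\in\ZZ[T]$, be an elliptic curve with no constant part, and let $S\in E(K)$ have infinite order. There is $n_0$ with the following property. For every integer $t$ at which $E_t$ is smooth and $S(t)$ has infinite order, and every $n>n_0$, the denominator of $x(nS(t))$ has a prime factor dividing the denominator of no $x(mS(t))$ with $1\le m<n$.
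\end{corollary}

We do not prove the full Conjecture, since the Theorem says nothing about points that are not admissible. We also make no claim of effectivity.

The proof splits according to the reduction of $J$ at $T=\infty$. If $J$ degenerates there, then division points have small degree over $\QQ((1/T))$. We exploit this through Siegel's coverings and a Thue--Siegel principle whose exponent depends only on that local degree. If $J$ has potentially good reduction, then an integral point gives a small linear form in abelian logarithms. Transcendence theory bounds its coefficients by a power of $\log|t|$, and its expansion at $T=\infty$ then shows that it cannot be too small.

\section{Specialization at large integers}\label{sec:2}

Replacing $T$ by $-T$ if necessary, we assume that $t$ is positive and large. The letter $c$ denotes positive constants that may change from line to line. These and all implied constants are independent of $t$ and $P$.

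Put $w=1/T$. We regard $\Qb$ as a subfield of $\CC$, and $\Kb$ as a field of Puiseux series in $w$ over $\Qb$. Each $a\in\Kb$ converges for small $w\neq0$, and $a(t)$ denotes its value at $w=1/t$, taken with positive roots of $t$. For fixed $a$ we have
$$|a(t)|\le t^c,\qquad h(a(t))\ll\log t .$$
Curves, points and functions defined over $\Kb$ are specialized in the same way. Any finite number of identities and linear independence statements, as well as smoothness and geometric irreducibility, persist for large $t$. The {\it local degree} $\delta(Q)$ of a point $Q$ defined over $\Kb$ is the number of its conjugates over $\QQ((w))$.

Every finite extension of $K$ in $\Kb$ lies in a finite Galois extension $\Omega/K$ such that
\begin{equation}\label{eq:Omega}
k(s)\subset\Omega\subset k((s)),\qquad s=w^{1/e},
\end{equation}
for some number field $k$ and some $e\ge1$. Indeed, the Galois closure lies in some $k((s))$, where $k$ is Galois over $\QQ$ and contains the $e$th roots of unity, and we adjoin $k$ and $s$ to it. Let $G$ be the Galois group of $\Omega/K$, and let $\pp$ be the place of $\Omega$ given by \eqref{eq:Omega}.

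Let $\mathcal R$ be the integral closure of $\QQ[w,1/p(w)]$ in $\Omega$, where the polynomial $p\ne0$ is chosen so that $\mathcal R$ contains the finitely many elements under discussion. The map $a\mapsto a(t)$ sends $\mathcal R$ onto a number field $\Omega_t$ of bounded degree, with discriminant at most $t^c$ in absolute value. The group $G$ acts transitively on the homomorphisms $\mathcal R\to\CC$ sending $w$ to $1/t$. Hence, for each embedding $\tau:\Omega_t\to\CC$, there is $\sigma\in G$ with
\begin{equation}\label{eq:tau}
\tau(a(t))=(\sigma a)(t)\qquad\text{for all } a\in\mathcal R.
\end{equation}

The next lemma says that a point at which a function is large lies close to one of its poles.

\begin{lemma}\label{lem:pole}
Let $y$ be a non-constant function on a smooth projective curve $X$ over $\Kb$. For each pole $Q$ of $y$, let $\Phi_Q$ be a finite set of functions regular at $Q$. There is $c$ with the following property. If $t$ is large, $P\in X_t(\CC)$ and $|y(P)|>t^c$, then for some pole $Q$ we have $|f(P)|\le t^c$ for all $f\in\Phi_Q$.
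\end{lemma}

\begin{proof}
Choose a non-zero $f_Q\in\Phi_Q$ for every $Q$. The functions $1/y$ and $1/f_Q$ have no common zero, so no valuation ring of $\Kb(X)$ over $\Kb$ has all of them in its maximal ideal. They therefore generate the unit ideal in the $\Kb$-algebra that they generate. Thus $1$ is a polynomial in them without constant term. Specializing this identity, we see that $|y(P)|$ and the $|f_Q(P)|$ cannot all exceed $t^c$. There are finitely many choices of $(f_Q)$, and the lemma follows.
\end{proof}

\section{A Thue--Siegel principle}\label{sec:3}

In the following lemma, the closeness of $1/t$ to $0$ plays the role of the anchor pair in Bombieri's Thue--Siegel principle \cite{Bombieri}, and the Galois group is used as in its equivariant form \cite{BPV}. Related irrationality measures for values of $G$-functions appear in \cite{Chud}. The zero estimate is Thue's Wronskian argument, which is also used in \cite{AMZ1}.

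\begin{lemma}\label{lem:TS}
Let $X$ be a pencil of curves and let $y\in K(X)$ have degree $n\ge1$. Let $\Delta$ be an integer such that $\nu_Q\,\delta(Q)\le\Delta$ for every pole $Q$ of $y$, where $\nu_Q$ is the order of the pole. Then
$$
\log|y(P)|\le\frac{48\Delta}{n}\,h(y(P))+c\log t
$$
for all large $t$ and all $P\in X_t(\QQ)$ that are not poles of $y$.
\end{lemma}

\begin{proof}
Write $y(P)=a/b$ in lowest terms. We may assume that $|y(P)|>t^{c_1}$, where the constant $c_1$ is as large as we please. Then
$$
H:=|a|,\qquad h:=h(y(P))=\log H>c_1\log t .
$$
Fix a positive multiple $L$ of $16\Delta$ such that $nL$ is at least twice the genus of $X$, and put $\mu=nL/(16\Delta)$. Let $V$ be the $K$-space of functions whose polar divisor is at most $L$ times that of $y$. By the Riemann--Roch theorem, $m:=\dim V\ge nL/2$.

Let $\varphi_1,\dots,\varphi_m$ be a basis of $V$. Each $\varphi_l$ satisfies an equation $\varphi^n+a_1\varphi^{n-1}+\dots+a_n=0$, with $a_j\in K[y]$ of degree at most $jL$. After multiplying $\varphi_l$ by a polynomial in $T$, we have $a_j\in\ZZ[T,y]$. Hence
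$$
u_l:=b^L\varphi_l(P)\in\ZZ .
$$

For a pole $Q$, the functions $\varphi\in V\otimes K(Q)$ such that $\varphi y^{\mu-L}$ is regular at $Q$ form a subspace of codimension $r\le\mu\nu_Q$. Choose a basis $\psi_1,\dots,\psi_m$ of $V\otimes K(Q)$ whose last $m-r$ members span this subspace, and write
$$
\varphi_l=\sum_j \theta_{lj}\psi_j,\qquad \theta_{lj}\in K(Q).
$$
All the functions $\psi_jy^{-L}$ are regular at $Q$. By Lemma~\ref{lem:pole}, we can therefore fix a pole $Q$ for which
\begin{equation}\label{eq:psi}
|b^L\psi_j(P)|\le
\begin{cases}
t^cH^L, & j\le r,\\
t^cH^L|y(P)|^{-\mu}, & j>r.
\end{cases}
\end{equation}

\vspace{2mm}

{\bf Step I: the auxiliary functions.} Take $\Omega\supset K(Q)$ as in \eqref{eq:Omega}, and put $N=[\Omega:k(w)]$. Write $\Omega=k(w,\xi)$, with $\xi$ integral over $\ZZ[w]$. Let $f(w,Y)$ be the minimal polynomial of $\xi$ over $k(w)$, and let $\eta=f_Y(w,\xi)$. We assume that $\mathcal R$ contains $1/\eta$ and the $\theta_{lj}$.

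There are $N/e$ places of $\Omega$ above $w=0$. They are conjugate under $G$, and each has residue field $k$ and local parameter $s$. The stabilizer of $\pp$ is the Galois group of $k((s))/\QQ((w))$. So the $G$-orbit of the pair $(\pp,Q)$ has $\delta(Q)N/e$ elements.

Put $M=\lceil Lh/\log t\rceil$. We look for functions
$$
F_l=\sum_{\rho=0}^{N-1}\sum_{\kappa=0}^{M-1}\alpha_{l\rho\kappa}\,\xi^\rho w^\kappa\qquad(1\le l\le m),\qquad \alpha_{l\rho\kappa}\in\Omega_t,
$$
in the constant field extension $\Omega\otimes_k\Omega_t$, such that
\begin{equation}\label{eq:cond}
\ord_{\sigma^{-1}\pp}\Big(\sum_l(\sigma^{-1}\theta_{lj})(t)\,F_l\Big)\ge4eM\qquad(\sigma\in G,\ j\le r).
\end{equation}
For given $j$, this condition depends only on the pair $(\sigma^{-1}\pp,\sigma^{-1}Q)$. So the number of linear equations over $\Omega_t$ is at most
$$
\frac{\delta(Q)N}{e}\cdot r\cdot4eM\le4\Delta\mu NM=\frac{nLNM}{4}\le\frac{mNM}{2},
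$$
while there are $mNM$ unknowns. By Eisenstein's theorem, the first $4eM$ coefficients of the finitely many expansions of the $\xi^\rho$ have joint height $O(M)$. The system thus has height $O(M+\log t)$. Siegel's lemma over $\Omega_t$ \cite[Section 2.9]{BG} gives a solution $\alpha\ne0$ whose projective height satisfies
\begin{equation}\label{eq:halpha}
h(\alpha)\ll M+\log t\ll\frac{h}{\log t}+\log t .
\end{equation}

\vspace{2mm}

{\bf Step II: the zero estimate.} Put $F=\sum_lu_lF_l$. We claim that $F\ne0$. The functions $\xi^\rho w^\kappa$ are linearly independent over $\Omega_t$. So $F=0$ would give $\sum_lz_l\varphi_l(P)=0$ for some non-zero vector $z=(\alpha_{l\rho\kappa})_l$, and $h(z)\le h(\alpha)$. The function $\sum_lz_l\varphi_l$ on $X_t$ is not zero. Its norm to $\Qb(y)$ is therefore a non-zero polynomial in $y$, which vanishes at $y(P)$. This norm is a specialization of a fixed polynomial in $z$ and $y$ over $K$, homogeneous in $z$, so it has bounded degree and height $O(h(z)+\log t)$. We get $h\ll h/\log t+\log t$, which is false for large $t$ and $c_1$.

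Now $F$ is holomorphic near $w=1/t$. Let $i$ be its order of vanishing there. Choose among the $F_l$ a basis of their span over $\Omega_t$, and let $W\ne0$ be its Wronskian with respect to $w$. As $F$ is a non-zero element of the span, $W$ vanishes at $1/t$ to order at least $i-m$. Multiplying $W$ by a fixed power of $\eta$, we get a polynomial in $w$ and $\xi$. Its norm to $\Omega_t(w)$ is a non-zero polynomial in $w$, of degree $O(M)$ and height $O(M+\log t)$. This polynomial also vanishes at $1/t$ to order at least $i-m$. Gelfond's inequality for the heights of factors gives
\begin{equation}\label{eq:i}
(i+1)\log t\ll M+\log t .
\end{equation}
Put $\partial_i=\frac1{i!}(d/dw)^i$, and let $\beta\in\Omega_t$ be the value of $\partial_iF$ at $w=1/t$. Then $\beta\ne0$.

\vspace{2mm}

{\bf Step III: the finite places.} By implicit differentiation (see \cite[Section 11.4]{BG}), $\eta^{2i}\partial_i(\xi^\rho w^\kappa)$ is a polynomial with algebraic integer coefficients, of degree at most $M+c(i+1)$ in $w$ and at most $c(i+1)$ in $\xi$. Also, $\xi(t)$ becomes an algebraic integer after multiplication by a fixed power of $t$. Put
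$$
\lambda=t^{M+c_2(i+1)}\eta(t)^{2i}\ne0,
$$
where $c_2$ is a sufficiently large integer constant. Since the $u_l$ are integers, we obtain
\begin{equation}\label{eq:finite}
|\lambda\beta|_v\le|\alpha|_v:=\max|\alpha_{l\rho\kappa}|_v
\end{equation}
at every finite place $v$ of $\Omega_t$.

\vspace{2mm}

{\bf Step IV: the infinite places.} Let $\tau:\Omega_t\to\CC$ be an embedding, and take $\sigma$ as in \eqref{eq:tau}. The maps $\sigma$ and $\tau$ agree on $k$. Together they define a homomorphism $\Omega\otimes_k\Omega_t\to\Kb$, which commutes with $d/dw$ and sends $F_l$ to
$$
F_l^\tau=\sum_{\rho,\kappa}\tau(\alpha_{l\rho\kappa})\,(\sigma\xi)^\rho w^\kappa .
$$
As the $u_l$ are rational, $\tau(\beta)$ is the value at $w=1/t$ of
$$
\sum_lu_l\,\partial_iF_l^\tau=\sum_jb^L\psi_j(P)\,\partial_iE_j,\qquad\text{where } E_j=\sum_l\theta_{lj}(t)F_l^\tau .
$$
Each $E_j$ is a holomorphic function of $s$ on a fixed disc about $0$, where it is bounded by $|\alpha|_\tau c^Mt^c$. By \eqref{eq:tau}, we have $\tau((\sigma^{-1}\theta_{lj})(t))=\theta_{lj}(t)$. So \eqref{eq:cond} says that $E_j$ vanishes to order at least $4eM$ at $s=0$ when $j\le r$. For these $j$, the Schwarz lemma gives
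$$
|E_j|\le|\alpha|_\tau c^Mt^{c-4M}\qquad\text{on the circle } |w-1/t|=1/(2t).
$$
We apply Cauchy's inequality on this circle, for all $j$, and use \eqref{eq:psi}. This gives
\begin{equation}\label{eq:infinite}
|\tau(\lambda\beta)|\le|\alpha|_\tau\,c^M\,t^{M+c(i+1)}H^L\max\{t^{-4M},|y(P)|^{-\mu}\}.
\end{equation}

\vspace{2mm}

We insert \eqref{eq:finite} and \eqref{eq:infinite} in the product formula. Using \eqref{eq:halpha}, \eqref{eq:i} and $Lh\le M\log t\le Lh+\log t$, we find
$$
\min\{4Lh,\ \mu\log|y(P)|\}\le2Lh+O\Big(\frac h{\log t}+\log t\Big).
$$
The right side is less than $3Lh$ when $t$ and $c_1$ are large. Hence $\log|y(P)|<3Lh/\mu=48\Delta h/n$.
\end{proof}

\section{Division points of degenerate Jacobians}\label{sec:4}

In this section we assume that $J$ does not have potentially good reduction at $w=0$. Then the same holds for some $K$-simple quotient $A$ of $J$. Let $g_0=\dim A$. The simple factors of $A$ over $\Kb$ are Galois conjugate up to isogeny. If one of them were isotrivial, then all would be, and $A$ would have potentially good reduction. So $A$ has no isotrivial factor.

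We use Raynaud's uniformization \cite{BL}. Over a suitable finite extension $\FF$ of $\QQ((w))$, there are an extension $\mathcal G$ of an abelian variety $\mathcal B$ with good reduction by a split torus of dimension $r_0\ge1$, and a subgroup $Y\cong\ZZ^{r_0}$ of $\mathcal G(\FF)$, such that $\dim\mathcal G=g_0$ and
$$
A(\overline\FF)\cong\mathcal G(\overline\FF)/Y
$$
as Galois modules. We take $\FF$ so large that the poles of $x$ are rational over it, and put $e_0=[\FF:\QQ((w))]$. Let $I$ be the inertia group of $\overline\FF/\FF$. It is procyclic.

\begin{lemma}\label{lem:local}
Let $\ell$ be a prime, and let $R\in A(\overline\FF)$ satisfy $\ell R\in A(\FF)$. Then $R$ has at most $\ell^{2g_0-1}$ conjugates over $\FF$. Moreover, its $I$-orbit is a coset of a subgroup of order $1$ or $\ell$.
\end{lemma}

\begin{proof}
Lift $R$ to $\tilde R\in\mathcal G(\overline\FF)$. The map $\sigma\mapsto\sigma(\ell\tilde R)-\ell\tilde R$ is a homomorphism from the Galois group to $Y$ with finite image, so it is zero. Thus $\sigma\tilde R-\tilde R$ lies in $\mathcal G[\ell]$, which has order $\ell^{2g_0-r_0}$. This proves the first assertion.

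The $\ell$-division points of a point of $\mathcal B(\FF)$ are unramified, because $\mathcal B$ has good reduction and the residue characteristic is zero. So, for $\sigma\in I$, the difference $\sigma\tilde R-\tilde R$ is an $\ell$-torsion point of the torus. Such points are fixed by $I$. Hence $\sigma\mapsto\sigma R-R$ is a homomorphism $I\to A[\ell]$, and its image is cyclic.
\end{proof}

For elliptic surfaces, results related to the next lemma were obtained by Silverman \cite{Sil85} and Ingram \cite{Ingram2}.

\begin{lemma}\label{lem:sat}
Let $\ell$ be a sufficiently large prime, and let $t$ be large in terms of $\ell$. If $R\in A_t(\QQ)$ and $\ell R\in A(K)_t$, then $R\in A(K)_t$.
\end{lemma}

\begin{proof}
Extend $A$ to an abelian scheme over an open subset $U$ of the affine line. The group $A(K)$ is finitely generated. Changing $R$ by an element of $A(K)_t$, we may assume that $\ell R=\gamma(t)$, where $\gamma$ belongs to a finite set of representatives of $A(K)/\ell A(K)$. Then $R$ lies on a connected component $Z$ of the finite \'etale cover $[\ell]^{-1}\gamma$ of $U$. It suffices to show that, if $Z$ has infinitely many rational points with $T\in\ZZ$, then $Z$ has degree $1$ over $U$.

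Such a $Z$ is geometrically connected. By Siegel's theorem, $T$ has at most two poles on its smooth completion. Let $\mathcal O\subset A(\Kb)$ be the geometric generic fibre of $Z$. It is contained in a coset of $A[\ell]$, which is an affine space over $\ZZ/\ell\ZZ$. The group $\pi=\pi_1(U(\CC))$ acts on this space by affine maps and preserves $\mathcal O$. The set $\mathcal O$ consists of at most two orbits of the inertia group at $T=\infty$, hence of at most $2e_0$ orbits of $I$. By Lemma~\ref{lem:local}, each $I$-orbit is a point or an affine line.

Let $\pi'$ be the intersection of all subgroups of $\pi$ of index at most $2e_0$. Since $\pi$ is finitely generated, $\pi'$ has finite index. It corresponds to a finite extension $K'$ of $\Qb(T)$, independent of $\ell$ and $\gamma$.

\vspace{2mm}

{\bf Case I:} all the $I$-orbits are points. Then $\mathcal O$ has at most $2e_0$ elements, so $\mathcal O\subset A(K')$. The group $A(K')$ is finitely generated by the Lang--N\'eron theorem \cite[Chapter 6]{Lang-book}. For large $\ell$, the quotient $A(K')/A(K)$ has no element of order $\ell$. Thus $\mathcal O\subset A(K)$, and $Z$ has degree $1$.

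\vspace{2mm}

{\bf Case II:} some $I$-orbit is a line. If $\ell>2e_0$, then any line contained in $\mathcal O$ meets one of the $I$-orbits in two points, and so coincides with it. Hence $\pi$ permutes a non-empty set of at most $2e_0$ lines, and $\pi'$ preserves each of them. So $\pi'$ has a common eigenvector in $A[\ell]=\mathcal H/\ell\mathcal H$, where $\mathcal H$ is the first integral homology group of a complex fibre of $A$.

Suppose that this happens for infinitely many $\ell$. The common eigenlines of $\pi'$ form a closed subscheme of a projective space over $\ZZ$. It has points in infinitely many characteristics, hence a complex point. By Deligne \cite[Corollaire 4.2.8]{Deligne}, a local subsystem of rank one in $\mathcal H\otimes\CC$, over a finite cover of $U$, has finite monodromy. So a subgroup of finite index in $\pi$ fixes a non-zero element of $\mathcal H$. By the theorem of the fixed part \cite[Section 4.1]{Deligne}, $A$ then has an isotrivial factor, a contradiction. Therefore Case II does not occur for large $\ell$.
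\end{proof}

We now apply Lemma~\ref{lem:TS} on Siegel's coverings. A similar combination of coverings with Runge's method appears in \cite{Levin}.

\begin{proposition}\label{pro:1}
The Theorem holds if $J$ does not have potentially good reduction at $w=0$.
\end{proposition}

\begin{proof}
Let $\phi:C\to A$ send $P$ to the image of $[dP-D]$. The image of the first homology group of $C$ under $\phi$ has finite index in that of $A$. Fix a prime $\ell>48e_0/\varepsilon$ that does not divide this index and for which Lemma~\ref{lem:sat} holds. For $\gamma$ in a finite set of representatives of $A(K)/\ell A(K)$, put
$$
X_\gamma=\{(P,R)\in C\times A:\ \phi(P)=\ell R+\gamma\}.
$$
This is a geometrically connected \'etale cover of $C$ of degree $\ell^{2g_0}$, defined over $K$. The function $y(P,R)=x(P)$ has degree $n=d\ell^{2g_0}$. Its poles $(Q,R)$ have order at most $d$ and satisfy $\ell R=\phi(Q)-\gamma\in A(\FF)$. By Lemma~\ref{lem:local}, their local degrees are at most $e_0\ell^{2g_0-1}$. So Lemma~\ref{lem:TS} applies with $\Delta=de_0\ell^{2g_0-1}$, and
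$$
\frac{48\Delta}{n}=\frac{48e_0}{\ell}<\varepsilon .
$$

Let $P\in C_t(\QQ)$ be admissible. Then $m\phi(P)\in A(K)_t$ for some $m\ge1$. By Lemma~\ref{lem:sat}, we may take $m$ prime to $\ell$. It follows that $\phi(P)\in A(K)_t+\ell A_t(\QQ)$. So $P$ lifts to a rational point on the fibre at $t$ of one of the $X_\gamma$, and Lemma~\ref{lem:TS} gives \eqref{eq:main}.
\end{proof}

\section{Linear forms in abelian logarithms}\label{sec:5}

We need two results from transcendence theory. For a principally polarized abelian variety over a number field contained in $\CC$, let $h_F$ be the stable Faltings height, $\hh$ the N\'eron--Tate height, and $\|\cdot\|$ the norm that the polarization defines on the complex Lie algebra. The first result is due to Gaudron \cite{Gaudron} and to Bosser and Gaudron \cite{BoGa}.

\begin{lemma}\label{lem:forms}
Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field $k_0\subset\CC$ of degree at most $d_0$. Let $u_1,\dots,u_r\in\Lie A(\CC)$ satisfy $\exp u_i\in A(k_0)$, and let $V\ge2$ be an upper bound for $h_F(A)$, the $\hh(\exp u_i)$ and the $\|u_i\|$. Let $b_1,\dots,b_r$ be integers of absolute value at most $B$, where $B\ge3$. If $\sum b_iu_i\ne0$, then
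$$
\log\Big\|\sum b_iu_i\Big\|\ge-(V\log B)^{\kappa},
$$
where $\kappa$ depends only on $g$, $r$ and $d_0$.
\end{lemma}

This is their lower bound for the distance from $u=(u_1,\dots,u_r)\in\Lie A^r(\CC)$ to the subspace $\sum b_iz_i=0$, of which we keep only the polynomial shape. The hypothesis of general position made in \cite{Gaudron} is removed by the bound in \cite{BoGa} for the degree of the smallest abelian subvariety whose Lie algebra contains $u$.

The second result is due to Masser \cite{Masser}; see also \cite{BoGa}.

\begin{lemma}\label{lem:Masser}
For each $d_0$ there is $c$ such that the following holds for all large $t$ and all number fields $k_0$ of degree at most $d_0$. The torsion subgroup of $J_t(k_0)$ has order at most $(\log t)^c$, and every point of infinite order in $J_t(k_0)$ satisfies $\hh\ge(\log t)^{-c}$.
\end{lemma}

We also use the standard comparisons of heights in a family (see \cite{Sil83} and \cite[Chapter 12]{Lang-book} for the last two). For fixed $\gamma\in J(\Kb)$ and $Q\in C(\Kb)$, they give
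\begin{equation}\label{eq:heights}
\begin{gathered}
h_F(J_t)\le c\log t,\qquad \hh(\gamma(t))\ll\log t,\\
\hh([P-Q(t)])\ll h(x(P))+\log t .
\end{gathered}
\end{equation}

For the rest of this section, assume that $J$ has potentially good reduction at $w=0$, and let $g=\dim J$. Choose $\Omega$ as in \eqref{eq:Omega} so that the poles of $x$ are rational over $\Omega$ and $J$ extends to an abelian scheme $\mathcal J$ over the local ring $\mathfrak o$ of $\pp$. This gives a holomorphic family of principally polarized abelian varieties over a neighbourhood of a closed disc $|s|\le s_0$. The fibre at $s=0$ is defined over $k$, and the fibre at $s_t=t^{-1/e}$ is $J_t$. A basis of $\Lie\mathcal J$ over $\mathfrak o$ identifies the Lie algebras of the fibres with $\CC^g$. By compactness, the Euclidean norm $|\cdot|$ is uniformly comparable with the norms $\|\cdot\|$.

Let $\Gamma\subset J(\Omega)$ be generated by $J(K)$ and by the classes $[dQ-D]$, where $Q$ runs over the poles of $x$. Choose generators $\gamma_1,\dots,\gamma_\rho$ of $\Gamma$, and holomorphic logarithms $u_1(s),\dots,u_\rho(s)$ of them on the disc. Let $u_{\rho+1}(s),\dots,u_{\rho+2g}(s)$ be a holomorphic basis of the periods. We consider the linear form
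$$
\Lambda(s)=\sum_{i=1}^{\rho+2g}b_iu_i(s),\qquad b_i\in\ZZ,\qquad B=\max\{3,|b_1|,\dots,|b_{\rho+2g}|\}.
$$
For small $B$ we have the following gap principle.

\begin{lemma}\label{lem:gap}
Fix $c_3>0$. If $t$ is large, $B\le(\log t)^{c_3}$ and $\Lambda$ is not identically zero, then $|\Lambda(s_t)|\ge t^{-c}$.
\end{lemma}

\begin{proof}
Write $\Lambda(s)=\sum_i\lambda_is^i$, so that $|\lambda_i|\le cBs_0^{-i}$. Let $\lambda_j$ be the first non-zero coefficient. We claim that
\begin{equation}\label{eq:lead}
j\le c,\qquad |\lambda_j|\ge\exp(-(\log\log t)^c).
\end{equation}
If $j=0$, this is Lemma~\ref{lem:forms} for the fibre at $s=0$.

If $j>0$, then $(b_i)$ lies in the fixed lattice $\mathcal L$ defined by $\sum b_iu_i(0)=0$. For any vector of $\mathcal L$, the section $\sum_{i\le\rho}b_i\gamma_i$ reduces to zero at $\pp$, and $\Lambda$ is its logarithm in the formal group of $\mathcal J$. So the coefficients of $\Lambda$ lie in $k^g$, and each $\lambda_i$ defines a fixed linear map $\mathcal L\otimes\QQ\to k^g$. The decreasing chain of subspaces $\lambda_1=\dots=\lambda_i=0$ becomes stationary, and therefore $j\le c$. Liouville's inequality now gives $|\lambda_j|\ge B^{-c}$. This proves \eqref{eq:lead}.

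At $s=s_t$, the terms after $\lambda_js^j$ contribute $O(Bs_t^{j+1})$. Since $s_t=t^{-1/e}$, it follows from \eqref{eq:lead} that $|\Lambda(s_t)|\ge\frac12|\lambda_j|s_t^j\ge t^{-c}$.
\end{proof}

\begin{proposition}\label{pro:2}
The Theorem holds if $J$ has potentially good reduction at $w=0$.
\end{proposition}

\begin{proof}
Let $P$ be admissible, and put $h=h(x(P))$. We may assume that $\log|x(P)|>\varepsilon h$, and that $|x(P)|$ exceeds any fixed power of $t$.

First we find a small logarithm. Take an affine open neighbourhood $\mathcal V$ of the zero section of $\mathcal J$. Choose generators $f_1,\dots,f_q$ of its coordinate ring over $\mathfrak o$ that vanish on this section. The exponential map is a local biholomorphism at the origin of the fibre $s=0$. So a point of $\mathcal V$ at which $|s|$ and all $|f_i|$ are small has the form $\exp z$, with $|z|\ll\max|f_i|$.

For a pole $Q$ of $x$, let $\iota_Q:C\to J$ be the embedding $P\mapsto[P-Q]$. The set $\iota_Q^{-1}(\mathcal V)$ is the complement of the poles of the $f_i\circ\iota_Q$, and this remains true on $C_t$ for large $t$. The functions $x\cdot(f_i\circ\iota_Q)^d$ are regular at $Q$. By Lemma~\ref{lem:pole}, there is a pole $Q$ for which
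\begin{equation}\label{eq:z}
R:=[P-Q(t)]=\exp z,\qquad 0<|z|\le t^c|x(P)|^{-1/d}\le1 .
\end{equation}
Here $z\ne0$ because $P\ne Q(t)$ and $C$ has positive genus.

Next we express a multiple of $R$ through the generators. We have $R\in J_t(\Omega_t)$ and
$$
dR=[dP-D_t]-[dQ(t)-D_t].
$$
So some positive multiple of $R$ is the specialization of an element of $\Gamma$. Work modulo torsion, with the norm $\hh^{1/2}$. Let $\mathcal M_0$ be the lattice generated by a maximal independent subset of the $\gamma_i(t)$, and let $\mathcal M_1=\mathcal M_0+\ZZ R$. These lattices have the same rank. By \eqref{eq:heights}, the covolume of $\mathcal M_0$ is at most $(\log t)^c$. By Lemma~\ref{lem:Masser} and Minkowski's theorem, both covolumes are at least $(\log t)^{-c}$. So $[\mathcal M_1:\mathcal M_0]\le(\log t)^c$. We multiply this index by the order of the torsion subgroup and apply Cramer's rule, using \eqref{eq:heights} again. This gives
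$$
mR=\sum_{i\le\rho}b_i\gamma_i(t),\qquad 1\le m\le(\log t)^c,\qquad |b_i|\le(h+\log t)^c .
$$
Then $mz-\sum_{i\le\rho}b_iu_i(s_t)$ is a period of norm at most $(h+\log t)^c$. Writing it in the basis of periods, we obtain a form $\Lambda$ with
\begin{equation}\label{eq:Lambda}
\Lambda(s_t)=mz\ne0,\qquad B\le(h+\log t)^c .
\end{equation}

We apply Lemma~\ref{lem:forms} to $J_t$ over $\Omega_t$, with $V=c\log t$. Together with \eqref{eq:z} and \eqref{eq:Lambda}, it gives
$$
\varepsilon h<\log|x(P)|\le\big(\log t\cdot\log(h+\log t)\big)^c .
$$
Hence $h\le(\log t)^c$, and so $B\le(\log t)^c$. Now Lemma~\ref{lem:gap} yields $m|z|\ge t^{-c}$. By \eqref{eq:z}, we conclude that $\log|x(P)|\le c\log t$.
\end{proof}

\section{Proofs of the Theorem and the corollaries}\label{sec:6}

Propositions~\ref{pro:1} and \ref{pro:2} cover all cases, so the Theorem is proved. If $x(P)$ is a non-zero integer, then $h(x(P))=\log|x(P)|$. Taking $\varepsilon=1/2$, we get
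\begin{equation}\label{eq:integral}
h(x(P))\ll\log t\qquad\text{for all admissible integral points } P .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Over $K$, the Jacobian $J$ is isogenous to the product of a constant abelian variety and one with no constant part. The $K$-points of the first factor are constant. On the second factor, specialization is injective for large $t$ by Silverman's theorem \cite{Sil83}. So $J(K)_t$ has the same rank as $J(K)$. By hypothesis, it then has finite index in $J_t(\QQ)$. Every integral point is therefore admissible, and \eqref{eq:integral} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Let $[P-O(t)]=\gamma(t)$ with $\gamma\in J(K)$. Then $P$ is admissible, because $[dO-D]\in J(K)$. By \eqref{eq:heights} and \eqref{eq:integral}, we have $\hh(\gamma(t))\le c\log t$, with $c$ independent of $\gamma$.

By \cite{Sil83}, the quadratic forms $\gamma\mapsto\hh(\gamma(t))/\log t$ on $J(K)\otimes\mathbb R$ converge to the N\'eron--Tate height over $\Qb(T)$. The limit is positive definite, since $J$ has no constant part. So $\gamma$ lies in a finite set independent of $t$.

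If such a $\gamma$ is not on the image of $C$ in $J$, then $\gamma(t)$ is not on the image of $C_t$ for large $t$. Thus $\gamma=[S-O]$ and $P=S(t)$, where $S$ belongs to a finite subset of $C(K)$. We discard those $S$ for which $S(t)$ is integral for only finitely many $t$. For the others, the rational function $x(S)$ takes integer values at infinitely many integers, so it is a polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
For each fixed $t$ the assertion is a theorem of Silverman \cite{Sil88}. We follow his argument for large $t$. Normalize $\hh$ on $E_t$ so that $\hh=h\circ x+O(\log t)$. Then $h_0:=\hh(S(t))\gg\log t$ by \cite{Sil83}. Let $B_n$ be the denominator of $x(nS(t))$. The Theorem with $\varepsilon=1/4$ gives
$$
\tfrac34n^2h_0-c\log t\le\log B_n\le n^2h_0+c\log t .
$$
Suppose that each prime factor $p$ of $B_n$ divides an earlier term. Then $p\mid B_{n/q}$ for some prime $q\mid n$, and the formal group of $E_t$ gives $\ord_pB_n=\ord_pB_{n/q}+2\ord_pq$. Hence $B_n$ divides $\prod_{q\mid n}q^2B_{n/q}$. The sum of $q^{-2}$ over all primes is less than $1/2$, so
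$$
\tfrac14n^2h_0\ll(1+\log n)\log t .
$$
This bounds $n$ independently of $t$.
\end{proof}

\end{document}
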